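\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Do Flat FSLE Ridges\\ Continue into FTLE Ridges?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Karrasch and Haller states that a ridge of the Finite-Size
Lyapunov Exponent (FSLE) continues into a ridge of the Finite-Time Lyapunov
Exponent (FTLE) if the initial separation is small and the separation time is
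$C^2$-close to a constant. We give a half-page proof of this theorem in the
reading that their argument supports, where the required smallness depends on
the ridge. The proof shows, however, that the hypotheses cannot then be met.
If the smallness depends only on bounds for the flow and on the shape of the
ridge, the statement is false. We therefore also prove a continuation theorem
with a sharper error term, which is not vacuous. It follows from an exact
identity and one contraction argument.
\end{abstract}

\noindent\textbf{The FSLE records when a prescribed stretching is reached, and
the FTLE records the stretching reached at a prescribed time. If the first
quantity is nearly constant, then the two fields are close. They are also both
nearly flat, so their closeness says nothing about their ridges. What matters
is the stretching rate at the moment of separation: ridges carry over when this
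rate is sufficiently uniform in space, and can disappear when it is not.}

\section{Introduction}

Ridges of the FSLE \cite{Aurell} and of the FTLE are both used to locate
coherent structures, and suitably calibrated plots of the two fields look alike
\cite{Peikert}. Karrasch and Haller \cite[Theorem 2]{KH} gave conditions for an
FSLE ridge to have an FTLE ridge nearby. They pass to the Infinitesimal-Size
Lyapunov Exponent (ISLE), compare the three fields in the $C^2$ norm, and apply
Fenichel's persistence theory \cite{Fenichel} to the boundary of the ridge and
to an enlargement of the ridge. You, Wong and Leung \cite{YWL} later related
FTLE ridges to ISLE ridges under a different ridge definition.

The theorem in \cite{KH} requires two parameters to be sufficiently small,
without specifying what the thresholds depend on. This turns out to be
decisive.

\begin{itemize}
\item If the thresholds may depend on the FSLE field near the ridge, as they do
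in the proof and in Remark 9 of \cite{KH}, then the theorem is true with no
further assumption (Theorem~\ref{thm:stated}). Our proof needs neither
smoothness of the ISLE nor invariant manifolds. It is short because the
statement is vacuous in this reading.
\item If the thresholds depend only on bounds for the flow and on
scale-invariant data of the ridge, then the theorem is false
(Proposition~\ref{prop:counter}). We therefore cannot prove this stronger
reading.
\item With a sharper error term, the intended conclusion holds and is not
vacuous (Theorem~\ref{thm:main}). For smooth data, this result also gives the
estimate announced in \cite{KH}.
\end{itemize}

The proof of Theorem~\ref{thm:main} is self-contained. It is longer on the page
than the argument in \cite{KH}, because it includes the persistence result that
is imported there. The method is Hadamard's graph transform \cite{Hadamard}, as
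developed in \cite{Fenichel,HPS}. Our convergence argument for tangent spaces
is a variant of those in \cite{HPS,BB}. Treating the boundary before the
interior is also the approach of \cite{KH} and of Berger's work on persistent
stratifications \cite{Berger}. Here we move the perturbed boundary back to its
original position. One lemma then handles both the boundary and the ridge, and
no invariant enlargement is needed.

\section{Notation and definitions}

Let $F^t$ be the flow map from time $0$ to time $t$ of a $C^3$ velocity field
$v(x,t)$ on a domain in $\R^n$. For an initial separation $\delta>0$, put
\[
S_\delta(x,t)=\max_{|e|=1}\frac{|F^t(x+\delta e)-F^t(x)|}{\delta},
\qquad
S_0(x,t)=\|DF^t(x)\|=\sqrt{\lambda_{\max}},
\]
where $\lambda_{\max}$ is the largest eigenvalue of $(DF^t)^TDF^t$. Fix $r>1$.
For $\delta\ge0$, let $\tau_\delta(x)$ be the first positive time at which
$S_\delta(x,t)=r$, and set
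\[
\sigma_\delta(x)=\frac{\log r}{\tau_\delta(x)},\qquad
\Lambda^t(x)=\frac{\log S_0(x,t)}{t}.
\]
Thus $\sigma_\delta$ is the FSLE for $\delta>0$, $\sigma_0$ is the ISLE, and
$\Lambda^t$ is the FTLE.

Let $\Sigma$ be a compact $C^1$ submanifold, invariant under a flow $\phi_t$.
For $x\in\Sigma$ and $T>0$, let $\nu(x)$ be the norm of the map induced by
$D\phi_T(x)$ on the quotient $\R^n/T_x\Sigma$. Let $m(x)$ be the least
stretching factor of $D\phi_T(x)$ on $T_x\Sigma$, with $m=\infty$ if
$\dim\Sigma=0$. We call $\Sigma$ \emph{normally attracting} if
$\nu<\min\{1,m\}$ on $\Sigma$ for some $T$. This is the uniform form of
Fenichel's conditions. By submultiplicativity, all large $T$ then satisfy
\begin{equation}\label{eq:NA}
\nu\le\tfrac14\min\{1,m\}\quad\text{on }\Sigma .
\end{equation}

\begin{defn}[Ridge, after \cite{KH}]
Let $\cM$ be a compact $C^1$ hypersurface with boundary, and let $f$ be $C^2$
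near $\cM$. Then $\cM$ is a \emph{ridge} of $f$ if $\cM$ and $\partial\cM$ are
invariant and normally attracting under $\dot x=\nabla f(x)$.
\end{defn}

We require smoothness only near $\cM$, since the FSLE is in general not
globally smooth. Ridges do not change when $f$ is multiplied by a positive
constant or shifted by a constant. A manifold $h(\cM)$ is \emph{close} to $\cM$
if the embedding $h$ is close to the inclusion $\id$.

The hypothesis of \cite{KH} on a compact set $U$ is
\begin{equation}\label{eq:H}
\partial_tS_0(x,\tau_0(x))\neq0\quad(x\in U),\qquad
\|\tau_0-\bar\tau\|_{C^2(U)}\le\eps ,
\end{equation}
where $\bar\tau>0$ is a constant. Their Theorem 2 is the following assertion.

\begin{quote}
\textbf{(KH)} \emph{Suppose that \eqref{eq:H} holds on a compact neighborhood
$U$ of a ridge $\cM$ of $\sigma_\delta$. If $\eps$ and $\delta$ are small
enough, then $\Lambda^{\bar\tau}$ has a ridge at $C^1$ distance
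$O(\eps+\delta)$ from $\cM$.}
\end{quote}

\section{The FSLE at small initial separation}

The first estimate below is all that the proof of (KH) requires.

\begin{lem}[Separation times]\label{lem:C0}
Under \eqref{eq:H}, there are constants $K,\beta>0$ such that
\begin{equation}\label{eq:Kbeta}
|S_\delta-S_0|\le K\delta,\qquad
\frac{S_0(x,t)-r}{t-\tau_0(x)}\ge\beta
\end{equation}
for $x\in U$, $0\le t\le\tau_0(x)+\beta$, $t\ne\tau_0(x)$ and
$\delta\le\beta^2/K$. For these $\delta$, we have
$|\tau_\delta-\tau_0|\le K\delta/\beta$ on $U$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

To compare derivatives, we must allow for the fact that both signs of the
dominant strain direction compete in the definition of $S_\delta$.

\begin{lem}[Two branches]\label{lem:branch}
Assume \eqref{eq:H}, and let $\lambda_{\max}$ be simple at $(x,\tau_0(x))$ for
all $x\in U$. For small $\delta$, locally in $U$,
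\begin{equation}\label{eq:branch}
\sigma_\delta(x)=\max\{G(x,\delta),G(x,-\delta)\},
\end{equation}
where $G$ is jointly $C^2$ and $G(\cdot,0)=\sigma_0$. Let $\Delta(\delta)$ be
the largest of the norms $\|G(\cdot,\pm\delta)-\sigma_0\|_{C^2}$ over a fixed
finite cover of $U$. Then $\Delta(\delta)\to0$ as $\delta\to0$, and
$\Delta(\delta)=O(\delta)$ if $v$ is $C^4$. On any open subset of $U$ where
$\sigma_\delta$ is $C^2$, we have
$\|\sigma_\delta-\sigma_0\|_{C^2}\le\Delta(\delta)$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

\begin{rem}
The maximum in \eqref{eq:branch} can have a crease within $O(\delta)$ of a
ridge, contrary to the smoothness claimed in \cite[Theorem 1(ii)]{KH}.
Appendix~\ref{app:C} contains an example. For this reason, our persistence
result uses the unperturbed function only along the ridge itself.
\end{rem}

\section{Persistence of ridges with boundary}

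Given a ridge $\cM$ and a function $g\in C^2(U)$, call $\omega$ an
\emph{admissible modulus} for $g$ if it is concave, satisfies $\omega(u)\ge u$,
and is a modulus of continuity both for $\nabla^2g$ and for the derivatives of
the tubular projections of $\cM$ and $\partial\cM$ fixed in
Appendix~\ref{app:B}. Such a modulus always exists. It can be taken linear if
$\cM$ is $C^2$ and $\nabla^2g$ is Lipschitz.

\begin{prop}[Persistence]\label{prop:persist}
Let $\cM$ be a ridge of $f$, and let $U$ be a compact neighborhood of $\cM$.
Given $\omega$, there are $\eta_0,C>0$ with the following property. If
$g\in C^2(U)$ has admissible modulus $\omega$, and
\[
|\nabla g-\nabla f|+\|\nabla^2g-\nabla^2f\|\le\eta\le\eta_0
\quad\text{on }\cM,
\]
then $g$ has a ridge $h(\cM)$ with $|h-\id|\le C\eta$ and
$\|Dh-\id\|\le C\omega(\eta)$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

\section{Which FSLE ridges continue into FTLE ridges?}

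We begin with (KH) exactly as stated, in any dimension and for $C^3$ velocity
fields.

\begin{thm}[Thresholds that depend on the ridge]\label{thm:stated}
In the setting of \textup{(KH)}, let
$\mu=\sup_U\tau_\delta-\inf_U\tau_\delta$. Then $\mu>0$, and \textup{(KH)}
holds with the thresholds
\begin{equation}\label{eq:thresholds}
\eps<\frac\mu4,\qquad
\delta<\frac\beta K\min\Bigl\{\beta,\frac\mu4\Bigr\},
\end{equation}
which depend only on the FSLE field on $U$ and on the bounds
\eqref{eq:Kbeta}. In fact, \eqref{eq:H} and \eqref{eq:thresholds} cannot hold
together.
\end{thm}
\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

\begin{rem}
The argument in \cite{KH} has the same limitation. All it uses about
$\Lambda^{\bar\tau}$ is that this field is within $O(\eps+\delta)$ of
$\sigma_\delta$ in $C^2$. The same is true of the constant function
$\log r/\bar\tau$, which has no ridge.
\end{rem}

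One might hope for thresholds that do not shrink as the ridge becomes flatter.
The next result rules this out, even if $\bar\tau$ may be chosen freely.

\begin{prop}[No uniform thresholds]\label{prop:counter}
There are a rectangle $U\subset\R^2$, a number $\rho>0$, and a smooth family of
flows with parameter $\alpha$, such that the following hold for $r=2$, all
small $\delta>0$, and $0<\alpha\le\alpha_0(\delta)$.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:H} holds with $\bar\tau=1$ and
$\eps=O(\alpha)$. The constants $K,\beta$, the derivative bounds for $v$, and
the spectral gap of $\lambda_{\max}$ at separation are uniform.
\item[(ii)] The FSLE $\sigma_\delta$ has a ridge $\cM$ inside $U$. As
$\alpha\to0$ and then $\delta\to0$, it converges in $C^1$ to a segment, and the
ratios of normal to tangential attraction rates at its endpoints tend to $8/3$
and $8$.
\item[(iii)] For each $t$ with $|t-1|\le\rho$, one endpoint of $\cM$ is at
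distance at least $\rho$ from all critical points of $\Lambda^t$.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:C}.
\end{proof}

The endpoints of a planar ridge are critical points. Hence (iii) excludes an
FTLE ridge near $\cM$ for every $\bar\tau$ allowed by \eqref{eq:H} with small
$\eps$.

The quantity missing from (KH) is
\begin{equation}\label{eq:w}
w(x)=\frac1{\sigma_0(x)}\int_0^1(\partial_t\log S_0)
\bigl(x,\tau_0(x)+u(\bar\tau-\tau_0(x))\bigr)\,du .
\end{equation}
It compares the stretching rate near the moment of separation with the mean
rate up to that moment. With $\bar\sigma=\log r/\bar\tau$, it relates the FTLE
to the ISLE exactly:
\begin{equation}\label{eq:identity}
\Lambda^{\bar\tau}-\bar\sigma=w\,(\sigma_0-\bar\sigma).
\end{equation}
A constant positive factor $w$ preserves ridges, whatever its size. Only the
variation of $w$ should therefore count as an error.

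\begin{thm}[Continuation]\label{thm:main}
Suppose that \eqref{eq:H} holds, with $\eps\le\bar\tau/2$, on a compact
neighborhood $U$ of a ridge $\cM$ of $\sigma_\delta$. Let $\lambda_{\max}$ be
simple for $x\in U$ and $t$ between $\tau_0(x)$ and $\bar\tau$, inclusive, and
let $\delta$ be small enough for Lemma~\ref{lem:branch}. For any $c>0$, put
\[
E=\eps\,\|w/c-1\|_{C^2(U)}+\Delta(\delta),
\]
and let $\omega$ be an admissible modulus for $\Lambda^{\bar\tau}/c$. If
$E\le\eta_1$, then $\Lambda^{\bar\tau}$ has a ridge $h(\cM)$ with
\[
|h-\id|\le CE,\qquad\|Dh-\id\|\le C\omega(E).
\]
The constants $\eta_1,C>0$ depend only on $\cM$, on $\sigma_\delta$ near $\cM$,
and on $U$, $r$, $\bar\tau$ and $\omega$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

\begin{rem}
Take $c=1$. If $v$ is $C^4$ and $\cM$ is $C^2$, then $E=O(\eps+\delta)$ and
$\omega$ is linear, which gives the estimate in (KH). For $C^3$ velocity
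fields, Theorem~\ref{thm:main} gives $C^1$ closeness, but we do not claim a
linear rate. Simplicity of $\lambda_{\max}$ at separation is also assumed in
\cite[Theorem 1]{KH}, on which the proof of (KH) given there rests.
\end{rem}

\begin{example}\label{ex:good}
Unlike $\eps$, the error $E$ can be negligible compared with the steepness of
the ridge. Take $a=1$ and $b=-W$ in the flow \eqref{eq:flow} below, with
$\bar\tau=1$. Appendix~\ref{app:C} shows that $\sigma_\delta$ has a ridge whose
steepness is of order $\alpha$. Here $\eps=O(\alpha)$,
$\Delta(\delta)=O(\alpha\delta)$, and $w=c+O(\alpha)$ with $c=1/(2\log2)$, so
$E/\alpha=O(\alpha+\delta)$. The rescaled branch $(G-\log2)/\alpha$ converges
to $-W\log2$. Proposition~\ref{prop:persist}, applied to this limit, shows that
errors up to a fixed multiple of $\alpha$ are tolerated. The FSLE ridge
therefore does continue into an FTLE ridge.
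\end{example}

\section{Conclusions}

A nearly constant separation time makes the FSLE and FTLE fields close, but it
flattens their ridges at the same rate. The continuation theorem of \cite{KH}
is consequently true but vacuous when its thresholds depend on the steepness of
the ridge, and false when they are uniform. The identity \eqref{eq:identity}
supplies the missing condition: the factor $w$ should vary little near the
ridge. Under this condition, the ridge continues together with its boundary.

\appendix

\section{Proof of Lemma~\ref{lem:C0} and Theorem~\ref{thm:stated}}
\label{app:A}

\subsection{Proof of Lemma~\ref{lem:C0}}

The first bound in \eqref{eq:Kbeta} is Taylor's formula. For the second, note
that $\partial_tS_0>0$ at $(x,\tau_0(x))$, since this is a first crossing. If a
unit vector $e$ realizes the norm $S_0(x,t)$, then $|DF^{s}(x)e|$ touches
$S_0(x,s)$ from below at $s=t$. The two functions thus have the same time
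derivative whenever that of $S_0$ exists. By compactness, there is $\gamma>0$
with $\partial_t|DF^t(x)e|\ge\gamma$ for all such $e$, all $x\in U$, and
$|t-\tau_0(x)|\le\gamma$. The Lipschitz function $S_0(x,\cdot)$ therefore
increases at rate at least $\gamma$ on this interval. For
$t\le\tau_0(x)-\gamma$, the difference $r-S_0$ has a positive minimum, again by
compactness. This gives $\beta$.

By \eqref{eq:Kbeta}, we have $S_\delta<r$ for $t<\tau_0-K\delta/\beta$, and
$S_\delta\ge r$ at $t=\tau_0+K\delta/\beta$. Hence
$|\tau_\delta-\tau_0|\le K\delta/\beta$.

\subsection{Proof of Theorem~\ref{thm:stated}}

A constant function has a trivial gradient flow and hence no ridge, so $\mu>0$.
If \eqref{eq:H} and \eqref{eq:thresholds} both held, Lemma~\ref{lem:C0} would
give
\[
\mu\le2\sup_U|\tau_\delta-\bar\tau|\le2(\eps+K\delta/\beta)<\mu .
\]
The hypotheses of (KH) are thus never met below the thresholds
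\eqref{eq:thresholds}, and the implication holds.

\section{Proof of Lemma~\ref{lem:branch}, Proposition~\ref{prop:persist} and
Theorem~\ref{thm:main}}\label{app:B}

\subsection{Proof of Lemma~\ref{lem:branch}}

The function
\[
\Phi(x,t,e,\delta)=\Bigl|\int_0^1DF^t(x+u\delta e)\,e\,du\Bigr|
\]
is $C^2$ for $\delta$ near $0$, and is even in the pair $(e,\delta)$. Its
maximum over $|e|=1$ is $S_\delta$ for $\delta\ge0$. At
$(x_0,\tau_0(x_0),\cdot,0)$, this maximum is attained only at the two dominant
unit eigenvectors, and it is nondegenerate there. The implicit function theorem
continues one of them to a $C^1$ local maximizer $e(x,t,\delta)$. Let
$\Psi(x,t,\delta)$ be the value of $\Phi$ at this maximizer. Since the
$e$-derivative of $\Phi$ along the sphere vanishes there, the first derivatives
of $\Psi$ are the corresponding partial derivatives of $\Phi$. These are $C^1$,
so $\Psi$ is $C^2$. By evenness, locally
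\[
S_\delta=\max\{\Psi(x,t,\delta),\Psi(x,t,-\delta)\}.
\]

As $\partial_t\Psi>0$, the equation $\Psi=r$ has a local $C^2$ solution
$t=\theta(x,\delta)$. Lemma~\ref{lem:C0} excludes earlier crossings, so
$\tau_\delta=\min\{\theta(x,\delta),\theta(x,-\delta)\}$. This is
\eqref{eq:branch} with $G=\log r/\theta$. Joint $C^2$ regularity gives
$\Delta(\delta)\to0$. If $v$ is $C^4$, the same argument makes $G$ of class
$C^3$, and $\Delta(\delta)=O(\delta)$.

Finally, $\sigma_\delta$ coincides locally with one branch on a dense open set.
The bound $\Delta(\delta)$ holds there, and extends by continuity wherever
$\sigma_\delta$ is $C^2$.

\subsection{Proof of Proposition~\ref{prop:persist}}

We may assume $\eta>0$. Let $\phi_t$ and $\psi_t$ be the gradient flows of $f$
and $g$. Fix $T$ such that \eqref{eq:NA} holds on both $\cM$ and $\partial\cM$,
and write $\phi=\phi_T$, $\psi=\psi_T$. For $x\in\cM$ and $p$ near $x$,
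Gronwall's inequality for the flows and their variational equations gives
\begin{equation}\label{eq:gronwall}
|\psi(p)-\phi(x)|\le C(\eta+|p-x|),\qquad
\|D\psi(p)-D\phi(x)\|\le C\omega(\eta+|p-x|).
\end{equation}
Only the derivatives of $f$ on $\cM$ enter here, because $\phi_t(x)\in\cM$. We
use freely that $\omega(Cu)\le C\omega(u)$ for $C\ge1$.

Let $\Sigma$ be $\cM$ or $\partial\cM$. Extend $\Sigma$ across its boundary, if
it has one, to a $C^1$ manifold $N$; no invariance of $N$ is required.
Approximate the normal spaces of $N$ by a smooth field of subspaces $Z_x$, so
that the projection $Q_x$ onto $Z_x$ along $T_xN$ has norm at most $4/3$. The
inverse function theorem gives a $C^1$ \emph{tubular projection} $\pi$ onto
$N$, defined near $\Sigma$ by $\pi(x+u)=x$ for small $u\in Z_x$. Then
$D\pi(x)=I-Q_x$, and \eqref{eq:NA} yields
\begin{equation}\label{eq:third}
\|Q_{\phi(x)}D\phi(x)\|\le\tfrac13\min\{1,m(x)\}\qquad(x\in\Sigma).
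\end{equation}

\begin{lem}[Graph transform with fixed boundary]\label{lem:graph}
Let $\psi_t$ be any local $C^1$ flow that leaves $\partial\Sigma$ invariant and
whose time-$T$ map $\psi$ satisfies \eqref{eq:gronwall}. For small $\eta$, it
has an invariant manifold $h(\Sigma)$ with $h=\id$ on $\partial\Sigma$,
$|h-\id|=O(\eta)$ and $\|Dh-\id\|=O(\omega(\eta))$.
\end{lem}

\begin{proof}
Let $\cS$ be the convex set of $C^1$ maps $h\colon\Sigma\to\R^n$ with
\[
h(x)-x\in Z_x,\quad h|_{\partial\Sigma}=\id,\quad
|h-\id|\le A\eta,\quad\|Dh-\id\|\le B\omega(\eta).
\]
We will choose $A$, then $B$, and then take $\eta$ small.

\emph{The transform.} For $h\in\cS$, the map $k=\pi\circ\psi\circ h$ is
$C^1$-close to $\phi|_\Sigma$, so it embeds $\Sigma$ in $N$. It maps
$\partial\Sigma$ onto itself. The image of the interior of $\Sigma$ is
therefore open and closed in $N\setminus\partial\Sigma$, and is a union of
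components of that set. Closeness to $\phi$ identifies these components and
gives $k(\Sigma)=\Sigma$. Define
\[
\Gamma h=\psi\circ h\circ k^{-1}.
\]
Then $\pi\circ\Gamma h=\id$, and $\Gamma h=\id$ on $\partial\Sigma$. With
$p=h(x)$, $z=k(x)$ and $J=Dh(x)$, the chain rule gives
\[
D(\Gamma h)(z)=\cJ_p(J):=D\psi(p)\,J\,Y^{-1},\qquad
Y=D\pi(\psi(p))\,D\psi(p)\,J .
\]
This formula defines $\cJ_p(J)$ for every linear $J\colon T_x\Sigma\to\R^n$
with $\|J-\id\|\le B\omega(\eta)$.

\emph{Contraction.} Put $R=\bigl(I-\cJ_p(J)D\pi(\psi(p))\bigr)D\psi(p)$.
Differentiating along a segment in $\cS$ at fixed $z$, and along a segment of
maps $J$ at fixed $p$, we find
\[
\frac{d}{d\lambda}(\Gamma h_\lambda)(z)=R\,\dot h(x),\qquad
\frac{d}{d\lambda}\cJ_p(J_\lambda)=R\,\dot J\,Y^{-1}.
\]
In the first formula, $x$ varies with $\lambda$, and $\dot x$ has been
eliminated using $\pi(\psi(h_\lambda(x)))=z$. As $\eta\to0$, we have uniformly
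$R=Q_{\phi(x)}D\phi(x)+o(1)$ and $\|Y^{-1}\|\le1/m(x)+o(1)$. By
\eqref{eq:third}, both $\Gamma$, in the supremum norm, and every $\cJ_p$ are
therefore $\frac12$-Lipschitz.

By \eqref{eq:gronwall}, $|\Gamma\id-\id|\le C_0\eta$ with $C_0$ independent of
$A$ and $B$. Set $A=4C_0$. The map $\cJ_p(\id)$ is the right inverse of
$D\pi(\psi(p))$ with range $D\psi(p)T_x\Sigma$. This range is
$O(\omega(\eta))$-close to $T_z\Sigma$, and $D\pi(\psi(p))$ is
$O(\omega(\eta))$-close to $D\pi(z)$. Hence
$\|\cJ_p(\id)-\id\|\le C_1\omega(\eta)$, with $C_1$ independent of $B$. Set
$B=4C_1$. Then $\Gamma$ maps $\cS$ into itself, and improves both bounds in the
definition of $\cS$ by the factor $3/4$.

\emph{Convergence.} The iterates $h_j=\Gamma^j\id$ converge uniformly to some
$h$. Let $\cK(x)$ be the set of subsequential limits of $Dh_j(x_j)$ with
$j\to\infty$ and $x_j\to x$. Passing to limits in the chain rule gives
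\[
\cK(z)\subset\cJ_{h(x)}(\cK(x)),
\]
where $x$ is the unique point with $\psi(h(x))=h(z)$. The finite number
$\sup_x\operatorname{diam}\cK(x)$ is thus at most half of itself, and vanishes.
By compactness of $\Sigma$, the derivatives $Dh_j$ converge uniformly. So $h$
lies in $\cS$ and is the unique fixed point of $\Gamma$.

\emph{Invariance.} For small $|t|$, the manifold $\psi_t(h(\Sigma))$ is the
image of an element of $\cS$, by the argument used for $k$ and the spare factor
$3/4$. This manifold is $\psi$-invariant, so that element is fixed by $\Gamma$
and equals $h$. Hence $h(\Sigma)$ is invariant under the flow.
\end{proof}

Apply Lemma~\ref{lem:graph} first to $\Sigma=\partial\cM$, which has no
boundary, and call the resulting embedding $h_\partial$. Let $\pi_\partial$ be
the tubular projection of $\partial\cM$. Fix a smooth cutoff $\chi$, supported
in the domain of $\pi_\partial$ and equal to $1$ near $\partial\cM$, and put
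\[
H=\id+\chi\cdot(h_\partial-\id)\circ\pi_\partial .
\]
Then $|H-\id|=O(\eta)$ and $\|DH-I\|=O(\omega(\eta))$. So $H$ is a $C^1$
diffeomorphism of $\R^n$ that extends $h_\partial$. The flow $H^{-1}\psi_tH$
leaves $\partial\cM$ invariant and satisfies \eqref{eq:gronwall} with a larger
constant. Apply Lemma~\ref{lem:graph} to this flow and $\Sigma=\cM$, and let
$h$ be the resulting embedding followed by $H$.

The manifold $h(\cM)$ and its boundary $h_\partial(\partial\cM)$ are invariant
under $\psi_t$, and $h$ obeys the stated bounds. For small $\eta$,
\eqref{eq:NA} and \eqref{eq:gronwall} give $\nu<\min\{1,m\}$ on both manifolds.
Thus $h(\cM)$ is a ridge of $g$.

\subsection{Proof of Theorem~\ref{thm:main}}

Both $DF^t$ and $\partial_tDF^t=Dv(F^t,t)DF^t$ are $C^2$ in $(x,t)$. Since
$\lambda_{\max}$ is simple, $S_0$ and $\partial_tS_0$ are $C^2$, and so is $w$.
Integrating $\partial_t\log S_0$ from $\tau_0$ to $\bar\tau$ gives
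\[
\bar\tau\Lambda^{\bar\tau}-\log r=w\,\sigma_0\,(\bar\tau-\tau_0)
=\bar\tau\,w\,(\sigma_0-\bar\sigma),
\]
which is \eqref{eq:identity}. The function
$g=\bar\sigma+(\Lambda^{\bar\tau}-\bar\sigma)/c$ has the same ridges as
$\Lambda^{\bar\tau}$, and
\[
g-\sigma_\delta=(w/c-1)(\sigma_0-\bar\sigma)+(\sigma_0-\sigma_\delta).
\]
By \eqref{eq:H}, $\|\sigma_0-\bar\sigma\|_{C^2}\le C\eps$, with $C$ depending
only on $n$, $r$ and $\bar\tau$. By Lemma~\ref{lem:branch}, the first two
derivatives of $g-\sigma_\delta$ are therefore $O(E)$ on $\cM$. Now apply
Proposition~\ref{prop:persist} with $f=\sigma_\delta$.

\section{Proof of Proposition~\ref{prop:counter}}\label{app:C}

\emph{The flows.} Define $V$ by $V(-1)=0$ and
$V'(y)=\frac14(y^2-1)(y-\frac12)$. Then $0\le V\le\frac14$ for
$|y|\le\frac32$, and
\[
V(1)=\tfrac16,\qquad V''(-1)=\tfrac34,\qquad V''(1)=\tfrac14,\qquad
V''\le\tfrac34\ \text{ on }[-1,1].
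\]
Put $W=x_1^2+V(x_2)$, $b=2+x_2$ and $a=b(1+W)$. On
$U=[-\ell,\ell]\times[-\frac32,\frac32]$ with $\ell\le\frac13$, we have
$\frac12\le a\le5$. Let
\begin{equation}\label{eq:flow}
F^t(x)=\Bigl(\int_0^{x_1}q(u,x_2,t)\,du,\ x_2\Bigr),\qquad
q=1+t+\alpha t\,b-t(1-t)(a-1).
\end{equation}
Then $F^0=\id$, and $q>0$ near $U$ for $0\le t\le2$ and small $\alpha$. So
$F^t$ is the flow of the velocity field $\partial_tF^t\circ(F^t)^{-1}$, which
is smooth in $(x,t,\alpha)$.

Let $\alpha=0$. For $t\le1$, both diagonal entries of $DF^t$ are at most
$2-(1-t)/2$, and the off-diagonal entry is $O(\ell(1-t))$. Fix $\ell$ so small
that $S_0\le2-(1-t)/4$. Since $F^1(x)=(2x_1,x_2)$, we get $\tau_0\equiv1$, a
simple dominant direction $e_1$, and $\partial_tS_0=a\ge\frac12$ at $t=1$. The
first crossing therefore remains transversal and near $t=1$ for small $\alpha$,
with uniform constants.

\emph{The FSLE ridge.} The functions $\Psi$, $\theta$ and $G$ in the proof of
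Lemma~\ref{lem:branch} are now defined on all of $U$, and are smooth also in
$\alpha$. At $(t,\alpha)=(1,0)$, the maximizer is $e_1$, and
\[
\Psi=2,\qquad\partial_t\Psi=\langle a\rangle,\qquad
\partial_\alpha\Psi=\langle b\rangle .
\]
Here $\langle\cdot\rangle$ is the average over the segment from $x$ to
$x+\delta e_1$, for either sign of $\delta$. Consequently, in $C^3(U)$,
\begin{equation}\label{eq:expand}
\theta=1-\alpha f_\delta+O(\alpha^2),\qquad
G=\bigl(1+\alpha f_\delta+O(\alpha^2)\bigr)\log2,\qquad
f_\delta=\frac{\langle b\rangle}{\langle a\rangle}.
\end{equation}
The case $\delta=0$ completes the proof of (i). Explicitly,
\[
f_\delta=1/P,\qquad P=1+\delta^2/12+(x_1+\delta/2)^2+V(x_2).
\]
The segment $\cM_\delta=\{-\delta/2\}\times[-1,1]$ and its endpoints are
invariant under $\nabla f_\delta$. Along the segment, the Hessian is diagonal,
with
\[
\partial_1^2f_\delta=-\frac2{P^2},\qquad
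\partial_2^2f_\delta=-\frac{V''}{P^2}+\frac{2V'^2}{P^3}\ge-\frac{3}{4P^2}.
\]
It is negative definite at the endpoints, where the eigenvalue ratios are $8/3$
and $8$. So $\cM_\delta$ is a ridge of $f_\delta$. By \eqref{eq:expand} and
Proposition~\ref{prop:persist}, applied to $(G/\log2-1)/\alpha$, the branch
$G(\cdot,\delta)$ has a ridge $\cM$ that tends to $\cM_\delta$ as $\alpha\to0$.
On $\cM_\delta$ we have $f_\delta>f_{-\delta}$. For small $\alpha$, it follows
that $\sigma_\delta=G(\cdot,\delta)$ near $\cM$, which proves (ii).

The difference $f_\delta-f_{-\delta}$ changes sign transversally across
$x_1=0$, so $\sigma_\delta$ has a crease near this line. For the choice $a=1$,
$b=-W$ of Example~\ref{ex:good}, the same argument applies with
$f_\delta=-W(x+\delta e_1/2)-\delta^2/12$ and the same segment $\cM_\delta$.

\emph{The FTLE fields.} Return to the original $a$ and $b$, and put
$s=|t-1|+\alpha$. The critical points of $\Lambda^t$ are those of
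$S_0(\cdot,t)$, and
\[
S_0=2+(t-1)a+\alpha b+O(s^2)\quad\text{in }C^2(U).
\]
Up to $O(s^2)$, the values of $\partial_2S_0$ at $(0,-1)$ and $(0,1)$ are
\[
(t-1)+\alpha\qquad\text{and}\qquad\tfrac76(t-1)+\alpha .
\]
These linear forms are independent. For small $s$, we therefore have
$|\partial_2S_0|\ge c_0s$ at one of the two points, with a fixed $c_0>0$. Since
$\|\nabla^2S_0\|=O(s)$, a disk of fixed radius about that point contains no
critical point. The endpoints of $\cM$ tend to $(0,\pm1)$, and (iii) follows.

\end{document}
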